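\documentclass[10pt,conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\pw}{\bar{w}}
\newcommand{\pv}{\bar{v}}
\newcommand{\pa}{\bar{a}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Rig}{\mathsf{Rig}}
\newcommand{\mul}{\mathsf{mul}}
\newcommand{\rep}{\circledast}

\begin{document}
\title{The Limits of Bounded Verification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of languages is \emph{perfect modulo} a language $M$ if, when only the words of $M$ are considered, it is closed under Boolean operations and has a decidable emptiness problem. Esparza, Ganty, and Majumdar proved that multi-head pushdown automata (MHPDA) are perfect modulo every bounded expression $w_1^*\dots w_n^*$. This leaves two ways to verify more: a larger set $M$ of behaviors, or a stronger model. We determine the limits of both.

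We show that if $M$ is \emph{any} language not contained in a bounded expression, then emptiness modulo $M$ is undecidable, already for one-way finite automata with eight heads. We then show that, modulo bounded expressions, MHPDA is the \emph{only} perfect class that contains the context-free languages and is closed under inverse homomorphisms and replication (unbounded parallel composition). Neither closure property can be dropped. The proof rests on a dichotomy for sets of vectors: starting from Presburger arithmetic and any non-semilinear set, Boolean operations, bounded quantifiers, and Kleene star produce a relation that projects onto multiplication. In particular, no proper expansion of Presburger arithmetic is both decidable and closed under star.
\end{abstract}

\section{Introduction}

In automata-theoretic verification, systems and specifications are languages, and correctness is the emptiness of a Boolean combination of them. The method works best with a \emph{perfect} class of languages, one in which Boolean combinations can be computed and tested for emptiness. No perfect class contains the context-free languages (CFL), so the method does not apply directly to concurrent programs with recursion.

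A standard remedy is to examine only the behaviors in a chosen language $M$. Esparza, Ganty, and Majumdar \cite{EGM12} call $M$ a \emph{spotlight}, and look for classes that are perfect \emph{modulo} $M$. They prove that the multi-head pushdown automata (MHPDA) are perfect modulo every bounded expression $w_1^*\dots w_n^*$. From this they derive optimal procedures for the bounded verification of multithreaded programs, counter machines, and FIFO systems.

They also ask whether the result can be improved, and there are two directions. The first is to widen the spotlight. They show that no further \emph{regular} spotlight is possible. Their argument embeds a free monoid on two generators into $M$, and so it does not reach thin spotlights such as the nested loop $\{(a^nb)^m\mid n,m\geq 0\}$ or the prefixes of the Thue--Morse word. The second direction is to strengthen the model. Whether some class beyond MHPDA is perfect modulo bounded expressions is left open in \cite[Sec.~VI]{EGM12}, and the search for such classes is the first problem in the conclusions of that paper.

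In this paper we prove a converse in each direction. The first one needs no assumption on the spotlight. For every language $M$ that is not contained in a bounded expression, emptiness modulo $M$ is undecidable, even for one-way automata with eight heads and no stack (Thm.~\ref{thm:spot}). The language may be arbitrarily sparse, and the reduction does not depend on it. We obtain an exact description of the languages modulo which MHPDA is perfect (Thm.~\ref{thm:char}).

The second converse concerns models that support two basic ways of building systems. \emph{Inverse homomorphisms} rename actions and add actions that a system ignores, which is needed to compose systems over different alphabets. \emph{Replication}, or iterated shuffle, runs an arbitrary number of copies of a system in parallel. We require these operations only inside expressions $a_1^*\dots a_n^*$ with distinct letters, where MHPDA has both. We prove that every class that contains CFL, supports the two operations, and is perfect modulo bounded expressions has exactly the languages of MHPDA modulo each bounded expression (Thm.~\ref{thm:unique}). If either operation is given up, larger perfect classes exist and are easy to describe (Prop.~\ref{prop:sharp}). So the question of \cite{EGM12} has a positive answer as literally stated, but every larger class must lose one of the two operations.

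The second converse follows from a result of independent interest. The semilinear sets are closed under Boolean operations, projection, and Kleene star. We show that they are the only decidable family with these properties that extends Presburger arithmetic: a single non-semilinear set, whatever it is, yields multiplication (Thm.~\ref{thm:dich}). Projection is not even needed for undecidability. In the last part of the paper we apply the results to FIFO systems, automata on infinite words, and arithmetic with stars, and derive a converse of Parikh's theorem.

\smallskip\noindent\emph{Related work.}
Emptiness of one-way multi-head automata is undecidable \cite{Ros66}, and becomes decidable on bounded languages \cite{Iba74,Sud74}. Thm.~\ref{thm:spot} shows that no other restriction of the input has this effect. For one-head finite automata, emptiness modulo a fixed language is the regular realizability problem \cite{Vya13}, and there is no such threshold. Our reduction uses Minsky's encoding of two counters in one \cite{Min67}, and a pigeonhole argument in the style of Morse and Hedlund \cite{MH38}.

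The closest relative of our second converse is the theorem of Zetzsche, Kuske, and Lohrey \cite{ZKL17} that Boolean operations and rational transductions generate the arithmetical hierarchy from any non-regular language. An analogue for infinite words appears in \cite{BKSZ20}. These results do not survive the restriction to bounded expressions, where many non-regular languages are harmless. On bounded languages, reversal-bounded counter machines \cite{Iba78} and Parikh automata \cite{CFM12} have the same power as MHPDA, and Thm.~\ref{thm:unique} gives a general reason for such coincidences.

Presburger arithmetic with stars is studied in \cite{PK08,HZ19}. Without stars, Presburger arithmetic has many decidable expansions, and the known dichotomies concern special predicates, such as automatic ones \cite{Bes01,BBS25}. Our proof uses a theorem of Michaux and Villemaire \cite{MV96}, stated below. It also uses strict convexity to force the terms of a sum to be equal, an idea that goes back to Behrend \cite{Beh46}.

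\section{Preliminaries}

\noindent\emph{Language theory.}
Alphabets are finite. We write $[i,j]$ for an interval, $w[i]$ for the $i$-th letter of a word $w$, and $w[i,j]$ for the factor from position $i$ to position $j$. The \emph{replication} $L^\rep$ of a language $L$ is the set of all interleavings of finitely many words of $L$, repetitions allowed. It always contains $\varepsilon$.

\smallskip\noindent\emph{Semilinear sets.}
For $X,Y\subseteq\N^d$, let $X+Y=\{x+y\mid x\in X,\ y\in Y\}$, and let the \emph{star} $X^*$ be the set of finite sums of elements of $X$, including the empty sum $0$. A set is \emph{linear} if it is $\{b\}+P^*$ with $P$ finite, and \emph{semilinear} if it is a finite union of linear sets. The semilinear sets are those definable in Presburger arithmetic $(\N,+)$, or equivalently by Boolean combinations of linear inequalities and congruences \cite{GS66}. They are effectively closed under Boolean operations, projection, and star. An \emph{affine map} is a map $x\mapsto Ax+b$ from $\N^d$ to $\N^e$, where $A$ and $b$ have entries in $\N$.

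We use the following result, which combines the two main theorems of \cite{MV96}.

\begin{proposition}[Michaux and Villemaire]\label{prop:mv}
If $X\subseteq\N^d$ is not semilinear, then some infinite subset of $\N$ with unbounded differences between consecutive elements is first-order definable in $(\N,+,X)$.
\end{proposition}

\smallskip\noindent\emph{Bounded expressions.}
A \emph{bounded expression} has the form $\pw=w_1^*\dots w_n^*$, where the $w_i$ are words, possibly empty. We identify it with its language. A language is \emph{bounded} if it is contained in a bounded expression. For $k\in\N^n$ let $\pw(k)=w_1^{k_1}\cdots w_n^{k_n}$. The \emph{exponent set} of a language $L$ is
\[
\Exp_{\pw}(L)=\{k\in\N^n\mid \pw(k)\in L\}.
\]
The map $\Exp_{\pw}$ commutes with Boolean operations, and $\pw(\Exp_{\pw}(L))=L\cap\pw$. An expression is \emph{plain} if the $w_i$ are distinct letters. We fix letters $a_1,a_2,\dots$ and put $\pa_n=a_1^*\dots a_n^*$. For a plain expression $\pa$ we have
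\begin{equation}\label{eq:rep}
\Exp_{\pa}(L^\rep)=\Exp_{\pa}(L)^*.
\end{equation}
Indeed, every scattered subword of a word of $\pa$ lies in $\pa$, and $\pa(k+k')$ is an interleaving of $\pa(k)$ and $\pa(k')$.

\smallskip\noindent\emph{Perfect classes.}
The languages of a class $\cL$ are given by finite descriptions. Two languages \emph{coincide modulo} $M$ if they have the same intersection with $M$. The class is \emph{closed under an operation modulo} $M$ if the result of applying the operation to members of $\cL$ always coincides modulo $M$ with a member of $\cL$. The closure is \emph{effective} if that member can be computed. \emph{Emptiness modulo} $M$ asks whether a given $L\in\cL$ is disjoint from $M$. The class is \emph{perfect modulo} $M$ if it is effectively closed under Boolean operations modulo $M$, and emptiness modulo $M$ is decidable. When $M$ ranges over bounded expressions, the expression is part of the input.

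\section{Models}

A \emph{$d$-head pushdown automaton} ($d$-HPDA) has a nondeterministic finite control, a stack, and $d$ heads on one read-only input tape, which is terminated by an endmarker. All heads start at the left end. In one step the automaton may read the symbol under one head, which moves that head to the right, and may update its state and stack. It cannot sense whether two heads are at the same position. It accepts when it is in a final state and all heads have read the endmarker. A \emph{$d$-head finite automaton} ($d$-HFA) is a $d$-HPDA that does not use its stack. MHPDA and MHFA denote the unions of these classes over all $d$.

\begin{proposition}[\cite{Iba74,EGM12}]\label{prop:known}
For every MHPDA $A$ and bounded expression $\pw$, the set $\Exp_{\pw}(L(A))$ is effectively semilinear. Conversely, given $\pw$ and a semilinear set $S$, one can compute an MHFA that accepts $\pw(S)$.
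\end{proposition}

We recall a construction for the converse, with $S=\{b\}+P^*$. The automaton guesses a factorization of the input according to $\pw$, and leaves heads $h_i$ and $g_i$ at the beginning and end of the $i$-th block. Next, each $h_i$ reads $b_i$ copies of $w_i$, and then $p_i$ further copies for each vector $p$ in a guessed sequence over $P$. Finally, the automaton checks that $h_i$ and $g_i$ are at the same position by moving them alternately to the endmarker.

By Prop.~\ref{prop:known}, MHPDA is perfect modulo bounded expressions. It is also effectively closed, modulo plain expressions, under replication and inverse homomorphisms. The first claim follows from (\ref{eq:rep}), and the second from
\begin{equation}\label{eq:hom}
\Exp_{\pa_n}(h^{-1}(L))=\Exp_{h(a_1)^*\dots h(a_n)^*}(L).
\end{equation}

Our source of undecidability is a machine with one register. A \emph{register machine} $R$ has finitely many states, among them $s_0$ and $s_f$, and finitely many rules $(s,c,r,c',r',s')$ with $c,c'\geq1$ and $r,r'\geq0$. For every $x\in\N$, such a rule leads from the configuration $(s,cx+r)$ to $(s',c'x+r')$. The machine \emph{halts} if some run leads from $(s_0,1)$ to a configuration with state $s_f$. Two counters with values $i$ and $j$ can be stored as $2^i3^j$. Increments, decrements, and zero tests then become multiplications, exact divisions, and tests of residues, all of which are given by rules. So halting is undecidable \cite{Min67}.

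\section{Emptiness modulo Arbitrary Languages}\label{sec:spot}

Let $M$ be a language that is not bounded. Since we know nothing else about $M$, a reduction cannot expect to find encoded computations in it. Our automaton uses its input only as scratch space. In Section~\ref{sec:sim} we simulate a register machine on any binary word with enough long blocks of zeros. In Section~\ref{sec:gaps} we extract such a binary word from every input that lies outside a certain bounded language.

\subsection{Simulating a register}\label{sec:sim}

\begin{lemma}\label{lem:sim}
Given a register machine $R$, one can compute a $4$-HFA $B$ over $\{0,1\}$ with the following properties.
\begin{enumerate}
\item If $R$ does not halt, then $L(B)=\emptyset$.
\item If $R$ halts, then there are $N,T\geq1$ such that $B$ accepts every word with at least $T$ occurrences of the factor $0^N1$.
\end{enumerate}
\end{lemma}
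\begin{IEEEproof}
The heads form two \emph{teams}, each with a front head and a rear head. A team is \emph{idle} if its heads are at the same position. It \emph{holds} $y$ if the factor read by the front head and not yet by the rear head is $0^y1$. An idle team can \emph{skip}: its heads alternately read one letter each, a guessed number of times, so that it is idle again. Whenever a head meets a symbol other than the one prescribed below, the run blocks.

At the start one team skips and its front head reads $01$. From then on $B$ works in rounds, with the following invariant. Its control stores a state $s$ of $R$, one team $U$ holds a number $y$, the other team $V$ is idle, and $(s,y)$ is reachable in $R$. If $s=s_f$, then $B$ moves all heads off the tape and accepts. Otherwise it chooses a rule $(s,c,r,c',r',s')$ and does the following.
\begin{itemize}
\item Team $V$ skips.
\item The rear head of $U$ reads $0^r$, and the front head of $V$ reads $0^{r'}$.
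\item A guessed number $x\geq0$ of times, the rear head of $U$ reads $0^c$ and the front head of $V$ reads $0^{c'}$.
\item Each of these two heads reads a $1$.
\end{itemize}
The rear head of $U$ started in front of $0^y1$. So if the round is completed, then $y=cx+r$, team $U$ is idle, and team $V$ holds $c'x+r'$. The control stores $s'$, and the teams exchange roles. This restores the invariant and proves 1).

For 2), let $y_1,\dots,y_T$ be the register values along a halting run, and let $N$ be their maximum. Distinct occurrences of $0^N1$ in a word do not overlap. We let $B$ store $y_i$ on the last $y_i+1$ letters of the $i$-th occurrence. The team in charge of $y_i$ is at the beginning of the word if $i\leq2$, and at the end of occurrence $i-2$ otherwise. In both cases it can skip to the right position.
\end{IEEEproof}

The two teams never have to meet, which is why $B$ needs neither a stack nor sensing heads.

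\subsection{Finding long blocks of zeros}\label{sec:gaps}

For $w\in\Sigma^*$ and $q\geq1$, let $w^{(q)}$ be the binary word of length $\max(|w|-q,0)$ whose $p$-th letter is $0$ if $w[p]=w[p+q]$, and $1$ otherwise.

\begin{lemma}\label{lem:gaps}
Let $N,T\geq 1$. The set of all $w\in\Sigma^*$ such that every $w^{(q)}$ has fewer than $T$ occurrences of $0^N1$ is bounded.
\end{lemma}
\begin{IEEEproof}
Let $w$ be such a word and let $Q=|\Sigma|^N$. Call a position $p$ a \emph{cut} if, for some $q\in[1,Q]$, an occurrence of $0^N1$ in $w^{(q)}$ ends at $p$. There are fewer than $QT$ cuts, and removing them leaves at most $QT$ intervals of positions.

Let $[i,j]$ be one of these intervals, and assume that it has at least $Q+N$ positions. Two of the $Q+1$ factors of length $N$ that start in $[i,i+Q]$ are equal. Say that they start at $e$ and $e+q$, where $q\in[1,Q]$. Then $w^{(q)}$ is $0$ on $[e,e+N-1]$. Suppose that $w[p]\neq w[p+q]$ for some $p\in[e,j-q]$. The least such $p$ is at least $e+N$, so it is a cut in $[i,j]$, which is impossible. Hence $w[e,j]$ has period $q$, and $w[i,j]=uv^kv'$ with $|u|,|v|,|v'|\leq Q$.

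Counting the cuts and the short intervals too, $w$ is a product of at most $4QT$ powers of words of length at most $Q+N$. If $z_1,\dots,z_m$ are all the words of at most that length, then $w$ belongs to the bounded expression $(z_1^*\dots z_m^*)^{4QT}$, which does not depend on $w$.
\end{IEEEproof}

The two lemmas combine as follows.

\begin{theorem}\label{thm:spot}
Given an alphabet $\Sigma$ and a register machine $R$, one can compute an $8$-HFA $A$ over $\Sigma$ such that $L(A)=\emptyset$ if $R$ does not halt, and $\Sigma^*\setminus L(A)$ is bounded if $R$ halts. Consequently, emptiness of $8$-HFA is undecidable modulo every language $M\subseteq\Sigma^*$ that is not bounded.
\end{theorem}
\begin{IEEEproof}
On input $w$, the automaton $A$ advances heads $5,\dots,8$ by the same guessed number $q\geq1$ of letters. It then simulates the automaton $B$ of Lem.~\ref{lem:sim} on $w^{(q)}$. To simulate a read by head $i$ of $B$, it reads one letter with each of the heads $i$ and $i+4$ and compares them. If $B$ reaches $s_f$, then $A$ moves all heads off the tape and accepts. If a head meets the endmarker earlier, the run blocks.

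So $A$ accepts $w$ iff $B$ accepts some $w^{(q)}$. The first claim now follows from Lem.~\ref{lem:sim} and Lem.~\ref{lem:gaps}. A language $M$ that is not bounded is not contained in a bounded one. Hence $L(A)\cap M\neq\emptyset$ iff $R$ halts.
\end{IEEEproof}

We can now list all the spotlights that work.

\begin{theorem}\label{thm:char}
For every language $M$, the following are equivalent.
\begin{enumerate}
\item MHPDA is perfect modulo $M$.
\item Emptiness of MHFA modulo $M$ is decidable.
\item There is a bounded expression $\pw\supseteq M$ such that one can decide whether a given semilinear set meets $\Exp_{\pw}(M)$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Clearly 1) implies 2). Assume 2). By Thm.~\ref{thm:spot}, $M$ is contained in some $\pw$. A semilinear set $S$ meets $\Exp_{\pw}(M)$ iff $\pw(S)$ meets $M$, so Prop.~\ref{prop:known} gives 3).

Assume 3). Effective Boolean closure modulo $\pw$ implies the same modulo $M$. Moreover, $L(A)$ meets $M$ iff the effectively semilinear set $\Exp_{\pw}(L(A))$ meets $\Exp_{\pw}(M)$. This gives 1).
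\end{IEEEproof}

\section{Closure under Star}\label{sec:star}

We turn to stronger models. Modulo bounded expressions, a class of languages becomes a family of sets of vectors, and replication becomes the star. This section studies such families, and Section~\ref{sec:opt} returns to languages.

For $X\subseteq\N^d$ put $X^\oplus=(\{1\}\times X)^*$. Thus $(k,m)\in X^\oplus$ iff $m$ is a sum of exactly $k$ elements of $X$, repetitions allowed.

\begin{definition}
A family $\cD$ of subsets of the spaces $\N^d$, $d\geq1$, is \emph{star-closed} if it satisfies the following conditions.
\begin{itemize}
\item[(D1)] $\cD$ contains the semilinear sets and is closed under Boolean operations.
\item[(D2)] $\cD$ is closed under preimages by affine maps.
\item[(D3)] If $X\in\cD$, then $\{(x,z)\mid\exists y\leq z\colon(x,y)\in X\}\in\cD$, where $y$ and $z$ range over $\N$.
\item[(D4)] If $X\in\cD$, then $X^\oplus\in\cD$.
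\end{itemize}
The family \emph{multiplies} if $\{(j,k,z)\in\N^3\mid z=jk\}$ is a projection of a member of $\cD$.
\end{definition}

We do not assume closure under projection, because perfection does not provide it. By (D1)--(D3), $\cD$ contains every set defined from its members by Boolean connectives and quantifiers bounded by affine terms. We call such a definition \emph{bounded}. Differences such as $m-g$ can be expressed in bounded definitions.

To show that $\cD$ multiplies, it suffices to express $z=jk$ for $j,k\geq1$, since the remaining triples of the graph form a semilinear set. Throughout this section $\cD$ is a star-closed family.

\subsection{Rigid points}

Let $G\subseteq\N^d$ and $k\geq1$. A point $g\in G$ is \emph{$k$-rigid} if $g+\dots+g$ is the only way of writing $kg$ as a sum of $k$ elements of $G$. A $k$-rigid point is $k'$-rigid for all $k'\in[1,k]$, as one sees by adding $k-k'$ copies of $g$ to a representation of $k'g$. If $g$ is the unique minimizer on $G$ of a real linear form, then $g$ is $k$-rigid for every $k$.

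\begin{lemma}\label{lem:rigid}
If $G\in\cD$, then $\cD$ contains
\[
\Rig_G=\{(k,g,kg)\mid k\geq1,\ g\text{ is $k$-rigid in }G\}.
\]
\end{lemma}
\begin{IEEEproof}
A point $g'\in G$ occurs in some representation of $m$ as a sum of $k$ elements of $G$ iff $g'\leq m$ and $(k-1,m-g')\in G^\oplus$. Now $(k,g,m)\in\Rig_G$ iff $k\geq1$, $(k,m)\in G^\oplus$, and every such $g'$ equals $g$. This is a bounded definition.
\end{IEEEproof}

Let $F\colon\N\to\N$ be a function whose graph $G$ is in $\cD$. We write $\mul_F(k,u,z)$ for
\[
\exists y,m\colon (k,(u,y),(z,m))\in\Rig_G .
\]
This relation is a projection of a member of $\cD$. It holds iff $k\geq1$, the point $(u,F(u))$ is $k$-rigid, and $z=ku$. It is therefore a partial multiplication that never gives a wrong result. The task is to make it defined often enough.

\subsection{Three ways to multiply}

An infinite set $\{x_1<x_2<\dots\}\subseteq\N$ has \emph{wide gaps} if $\limsup_i x_{i+1}/x_i>1$.

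\begin{lemma}\label{lem:wide}
If $\cD$ contains a set with wide gaps, then $\cD$ multiplies.
\end{lemma}
\begin{IEEEproof}
Let $A\in\cD$ have wide gaps. We use it to define a strictly convex function.

For an integer $c\geq1$, let $B$ be the set of positive $b\in A$ such that $(c+1)a\leq cb$ for every $a\in A$ with $a<b$. Then $B\in\cD$, and we can choose $c$ so that $B$ is infinite. Its elements $b_1<b_2<\dots$ satisfy $b_{i+1}\geq(1+1/c)b_i$, and hence $b_1+\dots+b_i\leq(c+1)b_i$. Choose an integer $C$ with $(1+1/c)^C\geq2(c+1)$. Then
\begin{equation}\label{eq:lac}
b_{i+C}\geq 2(b_1+\dots+b_i)\quad\text{for all }i\geq1.
\end{equation}

Call $m$ \emph{$k$-simple} if it is a sum of $k$ elements of $B$, and no such representation repeats an element. This says that $(k,m)\in B^\oplus$, and that there is no $b\in B$ with $k\geq2$, $2b\leq m$, and $(k-2,m-2b)\in B^\oplus$. So the relation is in $\cD$.

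We claim that $k$-simple numbers exist for every $k\geq1$. By (\ref{eq:lac}), the $k$-element subsets of $\{b_C,b_{2C},\dots,b_{nC}\}$ have $\binom nk$ different sums, all smaller than $b_{(n+1)C}$. A representation of such a sum uses only indices below $(n+1)C$. If it has $k$ terms and repeats an element, it is determined by $k-1$ indices. So at most $((n+1)C)^{k-1}$ of the sums fail to be $k$-simple. For large $n$ this is less than $\binom nk$, which proves the claim.

Let $F(j)$ be the least $C(j+1)$-simple number. Then $F$ is total and positive, and its graph is in $\cD$. Write $m=F(j+1)$ as a sum of $C(j+2)$ elements of $B$, which are necessarily distinct. Remove the $C$ largest ones and let $m'$ be the sum of the rest. Then $m'$ is $C(j+1)$-simple, because a representation of $m'$ with a repetition would extend to one of $m$. If $b_i$ is the largest remaining element, then the largest removed element is at least $b_{i+C}$, which is at least $2m'$ by (\ref{eq:lac}). Hence
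\[
F(j+1)\geq 3m'\geq 3F(j).
\]

It follows that the differences $F(j+1)-F(j)$ are strictly increasing. So every point of the graph of $F$ is the unique minimizer of a linear form $(u,y)\mapsto y-su$, and is $k$-rigid for all $k$. Thus for $k\geq1$ we have $z=jk$ iff $\mul_F(k,j,z)$.
\end{IEEEproof}

The next lemma replaces convexity by a growth condition. Now the rigid points may be rare. If they are rare enough, Lem.~\ref{lem:wide} applies. Otherwise their quotients approximate every integer.

\begin{lemma}\label{lem:fast}
If $\cD$ contains the graph of a strictly increasing function $F\colon\N\to\N$ with $F(u)/u\to\infty$, then $\cD$ multiplies.
\end{lemma}
\begin{IEEEproof}
Let $G$ be the graph. For every irrational $s>0$, the function $F(u)-su$ tends to infinity and is injective, so it has a unique minimizer. A given $u$ is not the minimizer once $s>F(u+1)-F(u)$. Hence infinitely many points of $G$ are $k$-rigid for all $k$. In particular, the set
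\[
E=\{u\geq1\mid(u,F(u))\text{ is $u$-rigid}\}
\]
is infinite. Note that $\mul_F(k,u,ku)$ holds whenever $u\in E$ and $1\leq k\leq u$.

Let $A=\{uF(u)\mid u\in E\}$. Since $F(u)\geq u$, we have $m\in A$ iff there are $u,y,z\leq m$ with $(u,(u,y),(z,m))\in\Rig_G$. So $A\in\cD$. If $A$ has wide gaps, we are done by Lem.~\ref{lem:wide}.

Otherwise the ratio of consecutive elements of $A$ tends to $1$. Consecutive elements $u<u'$ of $E$ give consecutive elements of $A$, and $u'/u\leq u'F(u')/(uF(u))$. So the ratio tends to $1$ in $E$ too. Therefore, for every $\delta>0$,
\begin{equation}\label{eq:dense}
E\cap[x,(1+\delta)x]\neq\emptyset\quad\text{for all large real }x.
\end{equation}

Let $j,k\geq1$. We claim that $z=jk$ iff there are $u,v,e,p_1,\dots,p_4$ such that
\begin{gather*}
\mul_F(j,u,p_1),\qquad \mul_F(k,e,p_2),\\
\mul_F(z,u,p_3),\qquad \mul_F(k,v,p_4),\\
p_1\leq v\leq p_1+e,\qquad p_2<u,\qquad p_3\leq p_4<p_3+u.
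\end{gather*}
If these conditions hold, then
\[
jku\leq kv\leq jku+ke<(jk+1)u
\]
and $zu\leq kv<(z+1)u$. So $z=\lfloor kv/u\rfloor=jk$.

Conversely, let $z=jk$ and take a large $u\in E$. By (\ref{eq:dense}) there are $e,v\in E$ with
\[
\frac{u}{3k}\leq e\leq\frac{2u}{3k}\quad\text{and}\quad ju\leq v\leq ju+\frac{u}{3k}.
\]
If $u$ is large enough, then $j,z\leq u$ and $k\leq e,v$. The four $\mul_F$ conditions then hold with the true products as $p_1,\dots,p_4$, and the inequalities follow from the choice of $e$ and $v$. This proves the claim, which presents multiplication as a projection of a member of $\cD$.
\end{IEEEproof}

Finally, the star can smooth an irregular relation into a function of this kind. Call $R\subseteq\N^2$ \emph{steep} if each $n$ is related to finitely many $y$, and $y/(n+1)$ is unbounded for $(n,y)\in R$.

\begin{lemma}\label{lem:steep}
If $\cD$ contains a steep relation, then $\cD$ multiplies.
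\end{lemma}
\begin{IEEEproof}
Let $R\in\cD$ be steep, and put
\[
S=\{(n+1,y)\mid(n,y)\in R\}\cup\{(1,1)\}.
\]
Then $S\in\cD$. All first coordinates in $S$ are positive, so $(n,y)\in S^*$ iff $(k,n,y)\in S^\oplus$ for some $k\leq n$. Hence $S^*\in\cD$. Let $g(y)$ be the least $n$ with $(n,y)\in S^*$. The graph of $g$ is in $\cD$.

We have $g(0)=0$ and $g(y+1)\leq g(y)+1$. The function is unbounded, because $S^*$ has only finitely many points with a given first coordinate. Moreover, $g(y)/y\to0$. Indeed, for every $\delta>0$ there is $(n_0,y_0)\in S$ with $n_0\leq\delta y_0$, and then
\[
g(y)\leq n_0\lfloor y/y_0\rfloor+y_0\leq\delta y+y_0 .
\]

Let $F(j)$ be the least $y$ with $g(y)=j$. Since $g$ starts at $0$, is unbounded, and never increases by more than $1$, the function $F$ is total and strictly increasing. Its graph is in $\cD$, and $F(j)/j=F(j)/g(F(j))\to\infty$. So Lem.~\ref{lem:fast} applies.
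\end{IEEEproof}

\subsection{The dichotomy}

\begin{theorem}\label{thm:dich}
A star-closed family either consists of the semilinear sets or multiplies.
\end{theorem}
\begin{IEEEproof}
Assume that $\cD$ does not multiply. By Lem.~\ref{lem:steep} it contains no steep relation.

We first show that $\cD$ is closed under projection. Let $X\subseteq\N^d\times\N$ be in $\cD$, and write $|x|$ for the sum of the coordinates of $x\in\N^d$. Let $R$ be the set of pairs $(n,y)$ such that, for some $x$ with $|x|=n$, the number $y$ is the least one with $(x,y)\in X$. This is a bounded definition, and each $n$ is related to finitely many $y$. As $R$ is not steep, there is an integer $C$ such that $y\leq C(n+1)$ on $R$. Therefore $\exists y\colon(x,y)\in X$ is equivalent to
\[
\exists y\leq C(|x|+1)\colon(x,y)\in X .
\]
So $\cD$ is closed under projection, and hence under all first-order definitions.

Suppose now that some member of $\cD$ is not semilinear. By Prop.~\ref{prop:mv}, $\cD$ contains an infinite set $A\subseteq\N$ with unbounded differences between consecutive elements. Let $y_n$ be the least element of $A$ whose successor in $A$ exceeds it by more than $n$. Then $y_n\to\infty$. The relation $\{(n,y_n)\mid n\in\N\}$ is in $\cD$ and is not steep, so $y_n\leq C(n+1)$ for some $C\geq 1$. The successor of $y_n$ in $A$ is thus at least
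\[
y_n+n+1\geq(1+1/C)\,y_n .
\]
So $A$ has wide gaps, and $\cD$ multiplies by Lem.~\ref{lem:wide}. This is a contradiction.
\end{IEEEproof}

\section{Optimality of the Model}\label{sec:opt}

\begin{definition}
A class of languages is \emph{compositional} if it contains the regular languages and is closed, modulo every plain expression, under Boolean operations, inverse homomorphisms, and replication. It is \emph{effectively compositional} if the inclusion and the closures are effective.
\end{definition}

MHPDA is effectively compositional by Section~III. The definition gives no direct way to permute, duplicate, or hide coordinates, so the exponent sets of a compositional class need not obviously form a star-closed family. We get around this by allowing redundant coordinates.

\subsection{From languages to star-closed families}

Fix a compositional class $\cL$, and let $\cE$ be the family of all sets $\Exp_{\pa_n}(L)$ with $n\geq1$ and $L\in\cL$.

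\begin{lemma}\label{lem:E}
The family $\cE$ contains the finite sets and all sets $\Exp_{\pw}(L)$ with $L\in\cL$ and $\pw$ a bounded expression. It is closed under Boolean operations, Cartesian products, and star. If $Y\in\cE$ and $P$ is finite, then $(Y+P^*)\times\{1\}\in\cE$. In particular, $S\times\{1\}\in\cE$ for every semilinear $S$. All of this is effective if $\cL$ is effectively compositional.
\end{lemma}
\begin{IEEEproof}
Finite sets come from regular languages, and the sets $\Exp_{\pw}(L)$ come from (\ref{eq:hom}). Boolean closure is immediate, and closure under star is (\ref{eq:rep}). Adding factors $\varepsilon^*$ on both sides of $\pa_n$ shows that $\N^i\times Y\times\N^j\in\cE$ for $Y\in\cE$. A Cartesian product is an intersection of two such sets. Finally, for $Y,P\subseteq\N^n$, the set $(Y+P^*)\times\{1\}$ equals
\[
\bigl((Y\times\{1\})\cup(P\times\{0\})\bigr)^*\cap(\N^n\times\{1\}).
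\]
Taking singletons for $Y$ and forming unions gives the last claim about semilinear sets.
\end{IEEEproof}

Say that an injective affine map $f$ on $\N^d$ \emph{represents} $X\subseteq\N^d$ if $f(X)\in\cE$. Let $\cD$ be the family of sets that have a representation. Clearly $\cE\subseteq\cD$.

\begin{lemma}\label{lem:D}
The family $\cD$ is star-closed. Moreover, every $X\in\cD$ has a representation of the form $x\mapsto(x,f(x),1)$.
\end{lemma}
\begin{IEEEproof}
We write $(f,1)$ for the map $x\mapsto(f(x),1)$, and similarly for longer tuples. If the last component of an affine map $g$ is the constant $1$, then the image of $g$ is in $\cE$ by Lem.~\ref{lem:E}. Let $f(x)=Ax+b$ represent $X\subseteq\N^d$.

(D1) Every semilinear set is represented by $x\mapsto(x,1)$. The map $g=(f,1)$ represents the complement of $X$, because
\[
g(\N^d\setminus X)=g(\N^d)\setminus(f(X)\times\{1\}).
\]
If $f'$ represents $X'\subseteq\N^d$, then $g=(f,f',1)$ represents $X\cap X'$, because
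\[
g(X\cap X')=g(\N^d)\cap(f(X)\times f'(X')\times\{1\}).
\]

(D2) Let $h\colon\N^e\to\N^d$ be affine. The map $g(z)=(z,f(h(z)),1)$ is injective, and
\[
g(h^{-1}(X))=g(\N^e)\cap(\N^e\times f(X)\times\{1\}).
\]
Taking the identity for $h$ gives the second claim of the lemma.

(D3) Let $Z=\{(x,z)\mid\exists y\leq z\colon(x,y)\in X\}$, and let $v$ be the last column of $A$. Then $f(Z)=f(X)+\{v\}^*$. So $(f,1)$ represents $Z$ by Lem.~\ref{lem:E}.

(D4) The affine map $(k,x)\mapsto(k,Ax+kb)$ is injective, and it sends $X^\oplus$ onto $(\{1\}\times f(X))^*\in\cE$.
\end{IEEEproof}

This gives a dichotomy for language classes, with no assumption of effectiveness.

\begin{theorem}\label{thm:classes}
Let $\cL$ be compositional. Either $\Exp_{\pw}(L)$ is semilinear for all $L\in\cL$ and all bounded expressions $\pw$, or for every recursively enumerable $K\subseteq\N$ there are $L\in\cL$ and $n\geq1$ such that
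\[
K=\{t\in\N\mid L\cap a_1^t\,a_2^*\dots a_n^*\neq\emptyset\}.
\]
\end{theorem}
\begin{IEEEproof}
If some exponent set is not semilinear, then $\cD$ multiplies, by Lem.~\ref{lem:E}, Lem.~\ref{lem:D}, and Thm.~\ref{thm:dich}. By the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Dav73}, $K$ is the projection of the set of solutions in $\N$ of a polynomial equation. With a new variable for each subterm, the equation becomes a conjunction of linear equations and equations $z=jk$. Replace each $z=jk$ by membership in the set of $\cD$ that projects onto multiplication, using fresh variables. The result is a set $Y\in\cD$ whose projection on the first coordinate is $K$.

Take a representation $g$ of $Y$ of the form given in Lem.~\ref{lem:D}. Then $g(Y)=\Exp_{\pa_n}(L)$ for some $L\in\cL$ and some $n$, and the projection of $g(Y)$ on the first coordinate is still $K$.
\end{IEEEproof}

\subsection{Uniqueness}

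\begin{theorem}\label{thm:unique}
Let $\cL$ be effectively compositional and perfect modulo bounded expressions.
\begin{enumerate}
\item Given $L\in\cL$ and a bounded expression $\pw$, one can compute an MHFA that accepts $L\cap\pw$.
\item If $\cL$ contains CFL, then $\cL$ and MHPDA have the same languages modulo every bounded expression.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) For a fixed $L\in\cL$ and a given $t$, we can intersect $L$ with the regular language $a_1^ta_2^*\dots a_n^*$ and test the result for emptiness, modulo $\pa_n$. This excludes the second alternative of Thm.~\ref{thm:classes}. So $Y=\Exp_{\pw}(L)$ is semilinear.

To compute $Y$, enumerate the semilinear sets $S$. For each of them, use Lem.~\ref{lem:E} to test whether the symmetric difference of $S\times\{1\}$ and $Y\times\{1\}$ is empty. The search ends with $S=Y$. By Prop.~\ref{prop:known} we obtain an MHFA for $\pw(Y)=L\cap\pw$.

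2) One inclusion is 1). For the other, let $A$ be an MHPDA, let $\pw=w_1^*\dots w_n^*$, and let $h$ be the homomorphism with $h(a_i)=w_i$. By Eilenberg's cross-section theorem \cite{Eil74}, some regular language $R\subseteq\pa_n$ is mapped by $h$ bijectively onto $\pw$. Hence the map
\[
\varphi(H)=h(R\cap\pa_n(H)),\qquad H\subseteq\N^n,
\]
preserves Boolean operations, with complements of languages taken in $\pw$. It sends the semilinear set $S=\Exp_{\pw}(L(A))$ to $L(A)\cap\pw$.

Now $S$ is a Boolean combination of sets $H$ defined by a single linear inequality or congruence. For such $H$, the language $\pa_n(H)$ is accepted by a one-counter automaton, so $\varphi(H)$ is context-free. Thus $L(A)$ coincides modulo $\pw$ with a Boolean combination of context-free languages, and hence with a member of $\cL$.
\end{IEEEproof}

The two converses together rule out enlarging the model and the spotlight at the same time.

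\begin{corollary}
Let $\cL$ be an effectively compositional class that effectively contains MHPDA. Suppose that $\cL$ is perfect modulo bounded expressions, and also modulo a language $M$. Then $M$ is bounded, and $\cL$ and MHPDA have the same languages modulo $M$.
\end{corollary}
\begin{IEEEproof}
By Thm.~\ref{thm:spot}, $M$ is contained in some $\pw$. Apply Thm.~\ref{thm:unique} to $\pw$.
\end{IEEEproof}

Both closure properties are needed. To see this we use B\"uchi arithmetic, the expansion of $(\N,+)$ by the function that maps a positive number to the largest power of $2$ dividing it. Its first-order theory is decidable, and it defines the set of powers of $2$ \cite{BHMV94}.

\begin{proposition}\label{prop:sharp}
There are two classes that contain MHPDA and $\{a^{2^k}\mid k\geq0\}$, and are perfect modulo bounded expressions. Modulo plain expressions, the first is effectively closed under inverse homomorphisms and the second under replication.
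\end{proposition}
\begin{IEEEproof}
The first class consists of the MHPDA languages and the languages $\pw(X)$ with $X$ definable in B\"uchi arithmetic. For bounded expressions $\pv$ and $\pw$, the relation $\{(k,k')\mid\pv(k)=\pw(k')\}$ is effectively semilinear. This follows from Prop.~\ref{prop:known}, applied to a $2$-HFA for $\{x\#x\}$ and the expression $\pv\#^*\pw$, where $\#$ is a new letter. So every exponent set of every language of the class is effectively definable in B\"uchi arithmetic. Perfection follows, and so does closure under inverse homomorphisms, by (\ref{eq:hom}).

For the second class, fix a letter $a$. Take the languages $(L\setminus a^*)\cup\{a^k\mid k\in X\}$, where $L$ is an MHPDA language and $X\subseteq\N$ is definable in B\"uchi arithmetic. Boolean operations and emptiness tests modulo a bounded expression can be carried out separately on the two parts. Over a plain expression, the exponent set is the union of a semilinear set and at most one copy of $X$, placed on a coordinate axis. The monoid $X^*$ is either $\{0\}$, or is generated by the least positive element $m$ of $X$ and the least positive element of $X$ in each residue class modulo $m$ that $X$ meets. These generators are computable. So the star of the exponent set is effectively semilinear, and (\ref{eq:rep}) gives closure under replication.
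\end{IEEEproof}

\section{Applications to Verification}

\noindent\emph{FIFO systems.}
Consider finite-state machines with unbounded FIFO channels over an alphabet $\Sigma$. Call a run \emph{$M$-restricted} if, for each channel, the sequence of messages sent to it belongs to $M$. Bollig, Finkel, and Suresh \cite{BFS22} prove that reachability by $M$-restricted runs is decidable when $M$ is regular and bounded. Their boundedness assumption cannot be relaxed in any way.

\begin{corollary}
If $M\subseteq\Sigma^*$ is not bounded, then control-state reachability by $M$-restricted runs is undecidable for machines with eight channels.
\end{corollary}
\begin{IEEEproof}
The machine guesses a word and sends each of its letters to all eight channels. It then simulates the automaton of Thm.~\ref{thm:spot} until $s_f$ is reached, receiving from channel $i$ whenever head $i$ reads. That automaton needs no endmarker before it reaches $s_f$.
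\end{IEEEproof}

\smallskip\noindent\emph{Following one infinite behavior.}
A natural spotlight is the set of prefixes of a fixed infinite word $\alpha$, such as a schedule. For one-head finite automata, emptiness modulo this set is decidable for many aperiodic words, including all morphic ones \cite{CT02}. With several heads this never happens.

\begin{corollary}
Let $\alpha$ be an infinite word. One can decide whether a given $8$-HFA accepts some prefix of $\alpha$ iff $\alpha$ is ultimately periodic.
\end{corollary}
\begin{IEEEproof}
If $\alpha$ is ultimately periodic, its prefixes form a bounded regular language, and Thm.~\ref{thm:char} applies. Conversely, if the problem is decidable, then by Thm.~\ref{thm:spot} all prefixes lie in some $w_1^*\dots w_n^*$, where we may assume that no $w_i$ is empty. Choose an exponent vector for each prefix, and let $i$ be the first coordinate that is unbounded among these vectors. Along a subsequence, the earlier coordinates are constants $k_1,\dots,k_{i-1}$ and the $i$-th tends to infinity. So $\alpha=w_1^{k_1}\cdots w_{i-1}^{k_{i-1}}w_i^\omega$.
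\end{IEEEproof}

\smallskip\noindent\emph{Arithmetic with stars.}
If one iteration of a loop adds a vector from $X$ to the counters of a program, then the whole loop adds a vector from $X^*$. This makes the star a natural operator in logics for loop summaries. Presburger arithmetic remains decidable when it is added \cite{PK08,HZ19}. No stronger arithmetic does.

\begin{corollary}
Let $X\subseteq\N^d$ be any set that is not semilinear. Multiplication, and hence every arithmetical set, is definable from addition and $X$ by first-order definitions and stars.
\end{corollary}
\begin{IEEEproof}
The sets so definable form a star-closed family that is closed under projection. Apply Thm.~\ref{thm:dich}.
\end{IEEEproof}

\smallskip\noindent\emph{A converse of Parikh's theorem.}
The \emph{commutative closure} of a language consists of all permutations of its words. Its \emph{Parikh image} is the set of the vectors of letter counts of its words. The procedure of \cite{EGM12} relies on the semilinearity of Parikh images of context-free languages. Under classical closure assumptions, semilinearity is also necessary.

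\begin{corollary}
Let $\cL$ contain the regular languages and be closed under union, Kleene star, commutative closure, and inverse homomorphisms. Suppose that $\cL$ is effectively closed under intersection with regular languages and has a decidable emptiness problem. Then $\cL$ is closed under complement modulo plain expressions iff all its languages have semilinear Parikh images.
\end{corollary}
\begin{IEEEproof}
Modulo a plain expression $\pa$, the language $L^\rep$ coincides with the commutative closure of $(L\cap\pa)^*$. So closure under complement makes $\cL$ compositional. The second alternative of Thm.~\ref{thm:classes} is excluded by the decidability assumptions, so all exponent sets are semilinear. The Parikh image of $L$ is an exponent set of its commutative closure.

Conversely, suppose that all Parikh images are semilinear. Then so is the complement of $\Exp_{\pa}(L)$, since the latter is the Parikh image of $L\cap\pa$. That complement is the Parikh image of a regular language, whose commutative closure is in $\cL$ and coincides modulo $\pa$ with the complement of $L$.
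\end{IEEEproof}

\section{Conclusions}

We have shown that bounded languages are the only spotlights under which multi-head automata have a decidable emptiness problem. Under these spotlights, MHPDA is the only perfect model that contains CFL and supports inverse homomorphisms and replication. The second result reflects a property of Presburger arithmetic: together with the star, every proper expansion of it defines multiplication.

Two questions remain. The first is whether Thm.~\ref{thm:spot} holds with fewer heads or for deterministic automata. Our construction guesses both the offset $q$ and the places where the register is stored. The second is to describe the decidable families that are closed under intersection and star but not under complement. The rigidity test of Lem.~\ref{lem:rigid} uses negation, so our argument does not apply to them.

\end{document}
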